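# The accumulation conjecture for Lonely Runner spectra is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal S(n)$ be the set of maximum loneliness values of $n$ speeds. By adding one very fast runner, Kravitz proved that every element of $\mathcal S(n-1)$ is an accumulation point of $\mathcal S(n)$. Giri and Kravitz conjectured that there are no other accumulation points, and this is known for $n\le4$. We prove that there are infinitely many others for every $n\ge6$. We also show that Kravitz's spectrum conjecture fails for infinitely many $n$, even if $s/(ns+1)$ is relaxed to $s/(ns+k)$ with $k$ bounded.

## 1. Introduction

Write $\|x\|$ for the distance from $x$ to $\mathbb Z$, and put
$$\operatorname{ML}(v_1,\dots,v_n)=\max_t\min_i\|tv_i\|,\qquad \mathcal S(n)=\{\operatorname{ML}(v):v\in\mathbb Z_{>0}^n\}.$$
More generally, let $\mathbb T=\mathbb R/\mathbb Z$ and $f(x)=\min_i\|x_i\|$. The *loneliness* of a subtorus (closed connected subgroup) $U\subseteq\mathbb T^N$ is $\operatorname{ML}(U)=\max_Uf$. Thus $\mathcal S(n)$ consists of the positive loneliness values of the one-dimensional subtori of $\mathbb T^n$.

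### Previous results

Kravitz [K] began the study of two aspects of $\mathcal S(n)$.

*Values below $1/n$.* He conjectured that these all have the form $s/(ns+1)$. He proved this for $n\le3$, and for $n=4,6$ when one runner is very fast. Fan and Sun [FS] found counterexamples for $n=4,6,7$ and proposed the form $s/(ns+k)$ with $k\le n$. After work of Jain and Kravitz [JK], Cordella [C] and Bonfioli (see [YGKB]), Yi, Gill, Kim and Bu [YGKB] classified all speed sets with $\operatorname{ML}<1/n$ for $4\le n\le7$. They also treated the sufficiently large primitive sets for $n=8$.

*Accumulation points.* For general $n$, Kravitz's analysis of one very fast runner gives
$$\mathcal S(n-1)\subseteq\operatorname{acc}\mathcal S(n)$$
[K, Theorem 9.5]. He asked whether these are all the accumulation points [K, Questions 9.1 and 9.2]. Giri and Kravitz [GK] proved that $\mathcal S(n)$ accumulates only from below, and only at loneliness values of two-dimensional subtori. They conjectured that $\operatorname{acc}\mathcal S(n)=\mathcal S(n-1)$ for all $n$ [GK, Conjecture 1.5]. They also asked whether the set of positive loneliness values of subtori of a given codimension is independent of their dimension [GK, Problem 1.6].

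The accumulation conjecture holds for $n=2$ [K], $n=3$ [GK] and $n=4$ [YGKB]. The problem has a positive answer in codimensions one [GK] and two [YGKB]. See [T] for a recent approach to the general case.

### New results

**Theorem 1.** *For every $n\ge6$, the set $E_n=\operatorname{acc}\mathcal S(n)\setminus\mathcal S(n-1)$ is infinite. In fact its $(n-3)$-th derived set contains $m_1/(2m_1+1)$, where $m_1=3\cdot2^{n-5}$.*

So Kravitz's inclusion is strict, and the Giri–Kravitz conjecture is false, for all $n\ge6$. Only $n=5$ remains open. The exceptional values belong to two-dimensional subtori of $\mathbb T^n$, so [GK, Problem 1.6] has a negative answer in every codimension at least four.

The values constructed for Theorem 1 lie above $1/n$. Below $1/n$ we prove a much simpler complement: every pair $(s,k)$ permitted by the Lonely Runner Conjecture occurs.

**Theorem 2.** *For all coprime $1\le k<s$, we have $s/(ns+k)\in\mathcal S(n)$ for all $n$ in an infinite arithmetic progression. Moreover, Kravitz's spectrum conjecture fails for every $n\ge7$ with $n\equiv1\pmod6$.*

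No computer calculation is used.

**Idea of the proof of Theorem 1.** We cut $\mathbb T^n$ down one dimension at a time, obtaining loneliness values $L_1>\dots>L_{n-2}$, each very close to the previous one. At a loneliest point, the coordinates nearest to $0$ satisfy a linear relation with coprime positive coefficients, which we call weights. The last value determines all the earlier values and forces one particular weight $\delta$ at the last level but one. In $\mathbb T^n$, three further weights accompany $\delta$. In $\mathbb T^{n-1}$ there is room for only two, and we arrange that these two and $\delta$ would always have a common factor.

## 2. Cutting a subtorus

The first lemma is a form of the compactness principle of [GK]; see also [JK, §1.2].

**Lemma 3.** *Fix $N,d$ and $L\in(0,1/2)$. There are $\varepsilon>0$ and finitely many subtori of $\mathbb T^N$, of codimension at most $d$ and loneliness $L$, such that every subtorus of codimension at most $d+1$ with loneliness in $(L-\varepsilon,L)$ lies in one of them.*

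*Proof.* Let $U_\nu$ have codimension at most $d+1$, with $\operatorname{ML}(U_\nu)<L$ and $\operatorname{ML}(U_\nu)\to L$. Pass to a subsequence along which each character of $\mathbb T^N$ is eventually trivial or eventually nontrivial on $U_\nu$. The eventually trivial characters form a saturated subgroup of $\mathbb Z^N$. Its annihilator $U$ is a subtorus containing $U_\nu$ for large $\nu$.

By comparing Fourier coefficients, the Haar measures of the $U_\nu$ converge to that of $U$. Hence $\operatorname{ML}(U)=L$. In particular $U\ne U_\nu$, so $U$ has codimension at most $d$.

Now enumerate the subtori of codimension at most $d$ and loneliness $L$. If the lemma failed, we could choose $U_\nu$ as above lying in none of the first $\nu$ of them. This contradicts what we have just shown. ∎

A *cell* of $U$ is a component of $\{x\in U:f(x)>0\}$. There are finitely many cells, and we regard each as an affine slice of $(0,1)^N$. A cell $K$ is *optimal* if $f$ attains the value $\operatorname{ML}(U)$ on it. Put $K_\lambda=\{x\in K:f(x)\ge\lambda\}$.

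**Definition.** Let $\operatorname{ML}(U)=P/Q\in(0,1/2)$ in lowest terms. An optimal cell $K$ is *simplicial* if the following holds after reflecting some coordinates. There are disjoint index sets $I,F$ and positive integers $(a_i)_{i\in I}$, the *weights*, with greatest common divisor $1$ and sum $Q$, such that projection to the coordinates $I\cup F$

* maps $U$ isomorphically onto $\{x\in\mathbb T^I:\sum a_ix_i=0\}\times\mathbb T^F$, and
* maps $K_\lambda$ onto $\{x\in\mathbb R^I:x_i\ge\lambda,\ \sum a_ix_i=P\}\times[\lambda,1-\lambda]^F$ for all $\lambda\le P/Q$ close to $P/Q$.

There are at least two and at most $\dim U+1$ weights. We call $U$ *sharp* if its only optimal cells are $\pm K$, where $K$ is simplicial with $F=\emptyset$. Then $f|_U$ is maximal at just two points $\pm x$, of order $Q$.

**Example (codimension one).** Let $U=\{a\cdot x=0\}$ with $a$ primitive. After reflections, $a$ has nonnegative entries, with sum $Q$ say. The form $a\cdot x$ maps $[\lambda,1-\lambda]^N$ onto $[Q\lambda,Q-Q\lambda]$. Hence, for $m\ge1$, we have $\operatorname{ML}(U)=m/(2m+1)$ if and only if $Q=2m+1$. The optimal cells are then $a\cdot x=m$ and its negative. They are simplicial, and the weights are the nonzero $a_i$. If no $a_i$ vanishes, $U$ is sharp.

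For reduced fractions $P/Q>P'/Q'$, call the step from the first to the second *balanced with parameter $m\ge2$* if
$$Q=2m+1,\qquad PQ'-QP'=m^2,\qquad\gcd(Q',m)=1.$$

The next lemma refines the local analysis in [K, §10] and [JK] by keeping track of the weights.

**Lemma 4.** *Let $K$ be a simplicial cell of $U$, with weights $(a_i)_{i\in I}$ and $L=\operatorname{ML}(U)=P/Q$. The following hold for every reduced fraction $\lambda=P'/Q'<L$ sufficiently close to $L$. Put $k=PQ'-QP'$.*

**(a)** *Suppose that a subtorus $U'$ of codimension one in $U$ has loneliness $\lambda$ and an optimal cell $K'\subseteq K$. Then $k$ divides $\delta j$ for some weight $\delta$ of $K$ and some integer $j\ge1$ with $\delta+j<Q$.*

**(b)** *Suppose in (a) that the step is balanced with parameter $m$. Then $K$ has a weight $a_0=m$, and $K'$ is simplicial. Suppose further that either*

1. *$m$ is even and $K'$ has a weight $(Q'-1)/2$, or*
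2. *$m>2L(m+1)$.*

*Then the weights $a_i'$ of $K'$ are indexed by $I\setminus\{0\}$ and satisfy*
$$a_i'\equiv Q'a_i\pmod m,\qquad ma_i'\le Q'a_i.\tag{1}$$

**(c)** *Suppose that $U$ is sharp and $k=\delta j$, where $\delta=a_0$ is a weight and $j$ is an integer. Let $\theta$ be an integer with $(P',Q')\equiv\theta(P,Q)\pmod\delta$. Let $a_i'$, for $i\in I\setminus\{0\}$, be positive integers with greatest common divisor $1$ and sum $Q'$, such that*
$$a_i'\equiv\theta a_i\pmod\delta,\qquad ja_i'<Q'a_i.$$
*Then $U$ has a sharp subtorus of codimension one with loneliness $\lambda$ and weights $a_i'$.*

*Proof.* Asymptotic notation refers to $\lambda\to L$, which forces $Q'\to\infty$.

*The range of a character.* Write a nontrivial character of $U$ as $\chi=\sum_{I\cup F}h_ix_i$ with $h_i\in\mathbb Z$, and regard it also as a real function on $K$. Reflect coordinates in $F$ so that $h_i\ge0$ there, and set $a_i=0$ for $i\in F$. Let the index $0\in I$ minimize $h_i/a_i$ over $I$. Put
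$$\delta=a_0,\qquad\rho=\sum_{F}h_i,\qquad H=\sum_{I\cup F}h_i,$$
$$a_i'=\delta h_i-h_0a_i\ge0,\qquad Q^*=\sum_{I\cup F} a_i'=\delta H-h_0Q.$$
Since $\chi$ is nontrivial and the weights are coprime, $Q^*>0$.

On $K$ we have $\delta\chi=h_0P+\sum a_i'x_i$, with $a_0'=0$. The vertices of the simplex in the definition arise from $(\lambda,\dots,\lambda)$ by adding $(P-Q\lambda)/a_i$ to the $i$-th coordinate. So $\chi(K_\lambda)$ is an interval with
$$\text{left endpoint }\ \frac{h_0P+Q^*\lambda}{\delta},\qquad\text{length }\ (P-Q\lambda)\max_{i\in I}\frac{a_i'}{\delta a_i}+\rho(1-2\lambda).\tag{2}$$

*A criterion.* Suppose that the left endpoint is an integer $z$, that $Q^*=Q'$, that $\gcd(\delta,h_0)=1$, and that $a_i'>0$ for all $i\in I\setminus\{0\}$. Let $I'=\{i:a_i'>0\}$ and $F'=F\setminus I'$.

A unimodular change turns the equations $a\cdot x=h\cdot x=0$ into $a'\cdot x=0$ together with an equation in which $x_0$ has coefficient $1$. Thus forgetting $x_0$ identifies $\ker\chi$ with $\{x\in\mathbb T^{I'}:a'\cdot x=0\}\times\mathbb T^{F'}$. This is connected exactly when $\gcd(a')=1$.

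On $K'=K\cap\{\chi=z\}$ we have $a'\cdot x=P'$. For $\lambda'\le\lambda$ close to $\lambda$, this equation and the inequalities $x_i\ge\lambda'$ for $i\in I'$ force these $x_i$ to be close to $\lambda$. Then $x_0$ is close to $\lambda+(P-Q\lambda)/\delta>\lambda$. So the constraints $x_0\ge\lambda'$ and $x_i\le1-\lambda'$ for $i\in I'$ are redundant in $K'_{\lambda'}$. Consequently, if $\ker\chi$ is connected and has loneliness $\lambda$, then $K'$ is simplicial with weights $(a_i')_{i\in I'}$.

(a) Write $U'=\ker\chi$ and $K'=K\cap\{\chi=z\}$. For $\lambda'>\lambda$, the set $\chi(K_{\lambda'})$ contains no integer. By continuity, $\chi(K_\lambda)$ has no integer in its interior. So its length is at most $1$, and $z$ is an endpoint. Replacing $\chi$ by $-\chi$ at the outset if necessary, we may assume that $z$ is the left endpoint.

Then $\lambda=P^*/Q^*$ with $P^*=\delta z-h_0P$, and
$$PQ^*-QP^*=\delta j,\qquad\text{where } j=PH-Qz\ge1.$$
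Hence $Q^*=tQ'$ and $\delta j=tk$ for a positive integer $t$. The bound on the length gives $\rho\le1/(1-2L)$ and
$$ja_i'\le a_iQ^*\bigl(1-\rho(1-2\lambda)\bigr)\qquad(i\in I).\tag{3}$$
Over $I\setminus\{0\}$, the $a_i'$ sum to $Q^*-\delta\rho$ and the $a_i$ sum to $Q-\delta$. If $\rho\ge1$, summing (3) gives
$$j\le2L(Q-\delta)+o(1)<Q-\delta.\tag{4}$$
If $\rho=0$, summing gives $j\le Q-\delta$. Equality would force $ja_i'=a_iQ^*$ for all $i\ne0$, so that $j\delta\chi=-Q^*\delta x_0$ on $U$. Then $x_0$ would vanish on the connected group $U'$, contrary to $\lambda>0$. Thus $\delta+j<Q$.

(b) We have $tm^2=\delta j$ and $\delta+j\le2m$. So $t=1$ and $\delta=j=m$. Now $Q'\equiv-h_0\pmod m$, whence $\gcd(h_0,m)=1$ and $a_i'\equiv Q'a_i\pmod m$.

If $a_i'=0$ for some $i\in I\setminus\{0\}$, then $m\mid a_i$. Summing (3) over the other indices of $I\setminus\{0\}$ gives
$$m(Q'-m\rho)\le(m+1-a_i)Q'\le Q',$$
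which is false for large $Q'$. The criterion therefore shows that $K'$ is simplicial.

It remains to prove that $\rho=0$ under either extra hypothesis, since (1) then follows from (3). Suppose that $\rho\ge1$. Hypothesis 2 contradicts (4).

Under hypothesis 1, note that $2\lambda<2m/(2m+1)$. So (3) gives $a_i\ge(m+\frac12)a_i'/Q'$ for $i\in I$. The indices in $F$ carry total new weight $m\rho=O(1)$. Hence $I\setminus\{0\}$ splits into two parts, each of new weight $Q'/2-O(1)$. Each part has old weight at least $m/2+1/4-o(1)$, and so at least $m/2+1$. But their total old weight is $m+1$.

(c) Take $h_0=-\theta$ and $h_i=(a_i'-\theta a_i)/\delta$. This reproduces the given $a_i'$. Also $\gcd(\theta,\delta)=1$, because $P'/Q'$ is reduced. By (2), $\chi(K_\lambda)$ has the integer left endpoint $z=(P'-\theta P)/\delta$ and length less than $1$. For $\lambda'>\lambda$ we have $\chi(K_{\lambda'})\subset(z,z+1)$.

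For $\lambda$ close to $L$, we also have $f<\lambda$ on $U\setminus\pm K$. So $\ker\chi$ has loneliness $\lambda$, attained only in $\pm K'$. The criterion finishes the proof. ∎

### Balanced steps

Let $Q=2m+1$. Every large $Q'$ with
$$PQ'\equiv m^2\pmod Q,\qquad\gcd(Q',m)=1\tag{5}$$
defines a balanced step, with $P'=(PQ'-m^2)/Q$. Moreover $P'/Q'\to P/Q$ as $Q'\to\infty$. For such a step, Lemma 4(c) applies with $\delta=j=m$ and $\theta=Q'$. Its displayed conditions are then (1) with strict inequalities.

When (1) holds, define the *slacks* $s_i=Q'a_i-ma_i'$ for $i\ne0$. They satisfy
$$s_i\ge0,\qquad\sum s_i=Q',\qquad s_i\equiv(1-m)Q'a_i\pmod{m^2}.\tag{6}$$
The congruence in (6) is equivalent to the one in (1).

Let $J$ be a nonempty proper subset of $I\setminus\{0\}$, and use a subscript $J$ for sums over $J$. Since $0<a_J'<Q'$ and $\gcd(m,Q')=1$, the number $s_J$ is not divisible by $Q'$. So $0<s_J<Q'$, and
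$$a_J=\lceil ma_J'/Q'\rceil.\tag{7}$$
Thus a sum of new weights determines the corresponding sum of old weights, and also the corresponding sum of slacks.

## 3. The construction in $\mathbb T^n$

Fix $n\ge6$. We choose reduced fractions $L_i=P_i/Q_i$ and sharp subtori $W_1\supset\dots\supset W_{n-2}$ of $\mathbb T^n$, where $W_i$ has codimension $i$ and loneliness $L_i$. We start with $L_1=m_1/(2m_1+1)$, where $m_1=3\cdot 2^{n-5}$. All steps except the last are balanced. The last step is made in Section 5.

### How close the levels are

A *level-$i$ cell* is an optimal cell of a subtorus **of $\mathbb T^{n-1}$** with codimension at most $i$ and loneliness $L_i$.

Suppose that every level-$i$ cell is simplicial and that its torus has codimension exactly $i$. This holds for $i=1$ by the Example. Lemma 3, with $N=n-1$ and $d=i$, supplies finitely many tori. We always choose $L_{i+1}<L_i$ so close to $L_i$ that

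* Lemma 3 applies;
* $L_{i+1}$ exceeds the maximum of $f$ on every non-optimal cell of these tori;
* Lemma 4 applies to their optimal cells and to $W_i$.

Then every level-$(i+1)$ cell lies in a level-$i$ cell, its torus has codimension exactly $i+1$, and Lemma 4(a) applies to the pair. If the step is balanced, the smaller cell is simplicial, with the weights supplied by Lemma 4(b). So the induction continues. Below, "large" always includes these requirements.

### Levels $1$ to $n-5$

For $1\le i\le n-5$ we arrange that $Q_i=2m_i+1$, where $m_i=3\cdot2^{n-4-i}u_i$ and $u_i$ is odd, and that $W_i$ has weights
$$m_i,\ m_i/2,\ \dots,\ 6u_i,\ 3u_i,\quad u_i,\ u_i,\ u_i,\quad1.$$
These sum to $2m_i+1$. We call the three coordinates of weight $u_i$ *marked*. The Example gives $W_1$, with $u_1=1$.

For $i<n-5$, choose a large $\tau_i\equiv1\pmod{m_i}$ such that $Q_{i+1}=m_i\tau_i+1$ satisfies (5). This is possible because $P_im_i$ is a unit modulo $Q_i$. Delete the weight $m_i$, keep the last weight $1$, and multiply the others by $\tau_i$. Then (1) holds strictly, and Lemma 4(c) gives $W_{i+1}$ with $u_{i+1}=u_i\tau_i$. In this step each marked slack is $u_i$, and
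$$(1-m_i)Q_{i+1}\equiv1\pmod{m_i^2}.\tag{8}$$

From now on put $u=u_{n-5}$ and $m=6u$. The weights of $W_{n-5}$ are $m,3u,u,u,u,1$.

### Level $n-4$

Fix distinct primes $\ell_1,\ell_2>8m+1$ and a positive integer $\kappa$ with
$$\kappa\equiv1\pmod{m(2m+1)},\qquad\kappa\equiv m\pmod{\ell_1},\qquad\kappa\equiv-8m\pmod{\ell_2}.$$
The numbers $m,\ 2m+1,\ \ell_1,\ \ell_2,\ \kappa$ are pairwise coprime. So we can choose a large $\tau$ such that $Q_{n-4}=m\tau+1$ satisfies (5) and
$$\tau\equiv3\ (\mathrm{mod}\ m),\quad\tau\equiv2\ (\mathrm{mod}\ \ell_1),\quad\tau\equiv8\ (\mathrm{mod}\ \ell_2),\quad\tau\equiv1\ (\mathrm{mod}\ \kappa).$$
Put
$$\mu=3u\tau,\qquad w=u(\tau-2),\qquad A=3w-m=\mu-2m.$$
Then $Q_{n-4}=2\mu+1$ and $\gcd(\kappa,\mu)=1$. We take $\tau$ large enough that
$$w>m,\qquad\mu>4m+2,\qquad\mu>2L_1(\mu+1),\qquad\kappa A<\mu^2.\tag{9}$$

Delete the weight $m$, and replace $3u,u,u,u,1$ by
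$$\mu,\quad w,\ w,\ w-m,\quad2m+1.$$
These sum to $2\mu+1$. A common divisor divides $m$ and $2m+1$, so it is $1$. They are congruent to the old weights modulo $m$, and $Q_{n-4}\equiv1\pmod m$. With $b=u(2m+1)$, their slacks are
$$3u,\quad b,\ b,\ b+m^2,\quad Q_{n-4}-m(2m+1),$$
all positive for large $\tau$. So Lemma 4(c) gives $W_{n-4}$. We record that
$$(1-m)Q_{n-4}\equiv2m+1\pmod{m^2},\qquad2b=2u+24u^2<m^2.\tag{10}$$

Now put
$$g=2\ell_1\ell_2,\qquad B=\kappa A+\mu^2=\kappa(3w-m)+\mu^2.$$
Our choices give the following residues.

| modulus | $w$ | $\mu$ | $\kappa$ | $B$ | $2\mu+1$ |
|---|---|---|---|---|---|
| $2$ | $1$ | $1$ | $1$ | $0$ | $1$ |
| $\ell_1$ | $0$ | $m$ | $m$ | $0$ | $2m+1$ |
| $\ell_2$ | $m$ | $4m$ | $-8m$ | $0$ | $8m+1$ |

Thus $g\mid B$ and $\gcd(g,\mu(2\mu+1))=1$. The table also gives the key divisibilities
$$\ell_1\mid\kappa w,\qquad2\mid\kappa w+\mu^2,\qquad\ell_2\mid\kappa(w-m),\qquad\ell_1\mid\kappa(w-m)+\mu^2.\tag{11}$$

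### Level $n-3$

By the Chinese remainder theorem, choose a large $q=Q_{n-3}$ with
$$q\equiv\kappa(1+\mu)\ (\mathrm{mod}\ \mu^2),\qquad q\equiv0\ (\mathrm{mod}\ g),\qquad P_{n-4}\,q\equiv\mu^2\ (\mathrm{mod}\ 2\mu+1).$$
This is a balanced step with parameter $\mu$, and $(1-\mu)q\equiv\kappa\pmod{\mu^2}$.

Delete the weight $\mu$, and assign to the weights $w,w,w-m,2m+1$ the slacks
$$\kappa w,\quad\kappa w+\mu^2,\quad\kappa(w-m),\quad q-B.$$
For large $q$ these are positive. They satisfy (6), because
$$q-B\equiv\kappa(\mu+1-A)=\kappa(2m+1)\pmod{\mu^2}.$$
Call the corresponding new weights $c_1,c_2,c_3,\delta$. They are positive integers for large $q$, and they sum to $q$. A common divisor divides both $q$ and $c_1-c_2=\mu$, so it is $1$. Lemma 4(c) gives $W_{n-3}$.

The marked weights have sum
$$C=c_1+c_2+c_3=\frac{qA-B}{\mu},\qquad\text{and}\qquad\delta=q-C=\frac{2mq+B}{\mu}.$$
Since $g$ divides $q$ and $B$ and is coprime to $\mu$, it divides both $C$ and $\delta$.

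Finally, choose a prime $j$ with
$$\frac{(A-1)q}{\mu}<j<C,\qquad j\not\equiv qA\pmod\mu.\tag{12}$$
This is possible for large $q$. Indeed $\mu,A,B$ are fixed and the interval has length $(q-B)/\mu$. By the prime number theorem for progressions, it contains primes in both classes $\pm1$ modulo $\mu$.

From $j>q-(2m+1)q/\mu$, $\delta>2mq/\mu$ and (9), we get
$$j>q/2,\qquad j+2\delta>q.\tag{13}$$

## 4. The obstruction in $\mathbb T^{n-1}$

**Proposition 5.** *No level-$(n-3)$ cell has a weight equal to $j$ or to $\delta$.*

*Proof.* Such a cell is the last member of a chain $K^1\supset\dots\supset K^{n-3}$, where $K^i$ has level $i$.

We first check that (1) holds at every step of the chain. For $i\le n-5$, the parameter $m_i$ of the step from $K^i$ to $K^{i+1}$ is even. The following step is also balanced, so $K^{i+1}$ has a weight $(Q_{i+1}-1)/2$ by the first assertion of Lemma 4(b). Thus hypothesis 1 of Lemma 4(b) holds. For $i=n-4$, hypothesis 2 holds by (9). So (1), (6) and (7) are available throughout the chain.

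If $K^{n-3}$ had a weight $j$, then by (7) and (12) the same coordinate would have weight $A$ in $K^{n-4}$. Then (1) would give $j\equiv qA\pmod\mu$, contrary to (12).

Suppose that $K^{n-3}$ has a weight $\delta$. Its torus has dimension two, so it has at most three weights. They have sum $q$ and greatest common divisor $1$, while $g$ divides $q$ and $\delta$. Hence there are exactly two other weights, they sum to $C$, and **each is coprime to $g$**.

Follow these two coordinates back along the chain. Formula (7) holds both for this chain and for the tori $W_i$. So at every level their weights have the same sum as the three marked weights, and at every step their slacks have the same sum as the three marked slacks.

At level $1$ their weights are positive integers with sum $3$. So one of them has weight $1=u_1$. We follow this coordinate forward.

*Steps $i\to i+1$ with $i<n-5$.* Suppose that its weight is $u_i$. Its slack lies in $[0,3u_i]$ and is congruent to $u_i$ modulo $m_i^2$, by (6) and (8). So the slack is $u_i$ and the next weight is $u_{i+1}$. Thus its weight at level $n-5$ is $u$.

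*The step to level $n-4$.* Its slack lies in $[0,3b+m^2]$ and is congruent to $b$ modulo $m^2$. By (10), the slack is $b$ or $b+m^2$. So its next weight, say $a$, is $w$ or $w-m$.

*The step to level $n-3$.* Its slack $s$ lies in $[0,B]$ and is congruent to $\kappa a$ modulo $\mu^2$. By (9), $0<\kappa a<\mu^2$ and $B<2\mu^2$. So $s$ is $\kappa a$ or $\kappa a+\mu^2$.

In all four cases, (11) shows that some prime factor of $g$ divides $s$. This prime divides $q$ but not $\mu$, so it divides the final weight $(qa-s)/\mu$. That weight was coprime to $g$, a contradiction. ∎

## 5. Proof of Theorem 1

Write $L_{n-3}=p/q$, and fix integers $P_0,Q_0$ with $pQ_0-qP_0=1$. For a large $\theta\equiv1\pmod{\delta j}$, put
$$(P',Q')=\delta j\,(P_0,Q_0)+\theta\,(p,q),\qquad L_{n-2}=P'/Q'.$$
This fraction is reduced, because $(P_0,Q_0)$ and $(p,q)$ form a basis of $\mathbb Z^2$ and $\gcd(\delta j,\theta)=1$. It satisfies $pQ'-qP'=\delta j$, and it tends to $p/q$ from below as $\theta\to\infty$.

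**The value $L_{n-2}$ is not in $\mathcal S(n-1)$.** A one-dimensional subtorus of $\mathbb T^{n-1}$ has codimension $n-2$. If it had loneliness $L_{n-2}$, Lemma 4(a) would give a weight $\delta'$ of a level-$(n-3)$ cell and positive integers $j',t$ with
$$\delta'j'=t\delta j,\qquad\delta'+j'<q.$$
The prime $j>q/2$ divides $\delta'$ or $j'$, so it equals one of them. By Proposition 5, $\delta'\ne j$. Hence $j'=j$ and $\delta'=t\delta$. By (13), $t=1$. So $\delta'=\delta$, again contradicting Proposition 5.

**The value $L_{n-2}$ is the loneliness of a sharp two-dimensional subtorus of $\mathbb T^n$.** Let $R$ be the product of the primes dividing $Q'$ but not $\delta$. By inclusion–exclusion, among $X$ consecutive terms of a progression with difference $\delta$, the number coprime to $R$ is $X\varphi(R)/R+O(2^{\omega(R)})$. Both $R/\varphi(R)$ and $2^{\omega(R)}$ are at most $(Q')^{o(1)}$, so this number is positive when $X\ge\sqrt{Q'}$ and $Q'$ is large.

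We may therefore choose $a_1'\equiv c_1\pmod\delta$, coprime to $R$ and within $O(\sqrt{Q'})$ of $c_1Q'/C$. Choose $a_2'\equiv c_2\pmod\delta$ within $\delta$ of $c_2Q'/C$, and put $a_3'=Q'-a_1'-a_2'$. Since $Q'\equiv q\equiv C\pmod\delta$, we also have $a_3'\equiv c_3\pmod\delta$.

A prime dividing all three $a_i'$ would divide $Q'$ but not $R$. It would then divide $\delta$, and hence $c_1,c_2,c_3$, which is impossible. Finally, $a_i'/Q'\to c_i/C$ and $j<C$, so $0<ja_i'<Q'c_i$ for large $\theta$.

Lemma 4(c) now gives a sharp subtorus $W_{n-2}\subset W_{n-3}$ of dimension two and loneliness $L_{n-2}$.

**The value $L_{n-2}$ is an accumulation point of $\mathcal S(n)$.** On $W_{n-2}$, the function $f$ is maximal only at two points $\pm x$, of order $Q'$. Choose a basis $\chi_1,\chi_2$ of the character group of $W_{n-2}$ with $\chi_1(x)\ne0$. The one-dimensional subtori $\ker(\chi_1+\nu Q'\chi_2)$ avoid $\pm x$ and become dense in $W_{n-2}$ as $\nu\to\infty$. So their loneliness values are less than $L_{n-2}$ and converge to it. For large $\nu$ these values are positive, and so they belong to $\mathcal S(n)$.

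Thus $L_{n-2}\in E_n$. At every step of the construction, the permitted values of $L_{i+1}$ accumulate at $L_i$, and each permitted choice can be continued to the end. By downward induction, every permitted $L_i$ lies in the $(n-2-i)$-th derived set of $E_n$. The case $i=1$ completes the proof. ∎

## 6. Proof of Theorem 2

We replace one of the speeds $1,\dots,n$ by a multiple of itself. Goddyn and Wong [GW] used this operation to construct tight sets; see also Zhang [Z].

**Lemma 6.** *Let $n=r+c$ with $r,c\ge1$, and let $v$ be the least integer greater than $c$ that is coprime to $r$. Suppose that $v<r$ and $v=sc+k$ with $1\le k<s$. Then the set $V=(\{1,\dots,n\}\setminus\{r\})\cup\{sr\}$ satisfies*
$$\operatorname{ML}(V)=\frac s{sr+v}=\frac s{ns+k}.$$

*Proof.* Choose $a$ with $av\equiv-1\pmod r$, and let
$$t=\frac ar+\frac1{r(sr+v)}.$$
At time $t$, the runners $v$ and $sr$ are at distance $s/(sr+v)$ from $0$. Since $c<v<r$, every other $y\in V$ has $ay\not\equiv0,-1\pmod r$. Also $y<sr+v$, so $\|yt\|\ge1/r$. Hence $\operatorname{ML}(V)\ge s/(ns+k)>1/(n+1)$.

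Now let $t$ be an optimal time. By Dirichlet's approximation theorem, some $y\in\{1,\dots,n\}$ has $\|yt\|\le1/(n+1)$. Necessarily $y=r$. After replacing $t$ by $-t$ if needed, we have $t=a/r+\varepsilon$ for some integer $a$, with $0\le\varepsilon\le1/(r(n+1))$. Here $\gcd(a,r)=1$, since otherwise the runner $r/\gcd(a,r)\in V$ would be within $1/(n+1)$ of $0$.

Among the $r$ integers in $(c,n]$, choose $y$ with $ay\equiv-1\pmod r$. Then $y\in V$ and $y\ge v$, so $\|yt\|\le1/r-v\varepsilon$. Also $\|srt\|\le sr\varepsilon$. The smaller of these two bounds is at most $s/(sr+v)$. ∎

Given coprime $k<s$, use Dirichlet's theorem on primes to choose $c\ge1$ such that $v=sc+k$ is prime. Lemma 6 then applies to every large $r\equiv(v-1)!\pmod{v!}$. This proves the first statement of Theorem 2.

If $n\ge7$ and $n\equiv1\pmod6$, take $c=1$ and $r=n-1$. Then $v$ is odd and $5\le v<r$. Lemma 6, with $s=v-2$ and $k=2$, gives the reduced fraction $s/(ns+2)\in\mathcal S(n)$. It is less than $1/n$ and is not of the form $s'/(ns'+1)$. ∎
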